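\documentclass[reprint,prb,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Quantum Key Distribution Using an Uncharacterised Quantum Emitter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solid-state single photon sources, such as defects in hexagonal boron nitride (hBN), allow quantum key distribution at room temperature. Their security currently rests on measured photon statistics, and without decoy states their multiphoton emission makes the key rate at high loss fall as the square of the channel transmittance $\eta$. Here we show theoretically that an optical switch and one inefficient detector in the transmitter remove both limitations. We prove a finite-key bound for BB84 against general attacks that holds for every phase-randomised emitter, even one that has memory or is controlled by the eavesdropper. The key rate is linear in $\eta$. For the parameters of a published hBN source, and negligible dark counts, the asymptotic rate is within 2\% of that of a perfectly pure source of equal brightness at every loss. We also prove that, without the added detector, no choice of attenuation decoys can improve on the $\eta^2$ scaling for such emitters.
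\end{abstract}

\maketitle

\section{Introduction}

Quantum key distribution (QKD) lets two users, Alice and Bob, share a key whose secrecy does not depend on the computing power of an eavesdropper, Eve~\cite{bb84}. Room-temperature single photon sources (SPSs) are attractive transmitters for this task. Al-Juboori \emph{et al.}~\cite{source} ran a complete finite-key BB84 protocol with an emitter in hexagonal boron nitride (hBN). They extracted 68,516 secret bits from $10^6$ raw bits, at a quantum bit error rate (QBER) of 6\% and a security level $\varepsilon=10^{-10}$.

Real emitters sometimes release several photons, one of which Eve can keep~\cite{blms}. Reference~\cite{source} therefore credits only a fraction $A=1-P_{\rm m}/p_{\rm det}$ of the detections, where $P_{\rm m}$ is the multiphoton probability and $p_{\rm det}$ the detection probability~\cite{gllp}. Later analyses have sharpened the statistics and allowed for calibration margins, but make the same subtraction~\cite{morrison,pousa,tapsin,corrigan}. It has two drawbacks. First, a bound on $P_{\rm m}$ must be trusted throughout the run, although solid-state emitters blink and drift. Second, $A$ vanishes at high loss unless the source is attenuated, and the rate then scales as $\eta^2$ in the transmittance $\eta$~\cite{waks}.

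Decoy states~\cite{hwang,lmc,wang} restore linear scaling, but require further knowledge of the source. Closest to our work, Adachi \emph{et al.}~\cite{adachi} placed a fixed beam splitter and a monitoring detector after an SPS. Their asymptotic analysis assumes a characterised photon-number distribution, and its range is limited by the uncharacterised tail. The protocols of Bloom \emph{et al.}~\cite{bloom} also use known statistics. Zhao, Qi and Lo~\cite{zql} allowed Eve to control the source, and noted that the usual decoy argument then fails. Their remedy needs bright pulses with photon numbers in a narrow window, which an SPS does not provide.

In this work, we combine an actively switched beam splitter with a monitor on its unused port. Coincidences between the monitor and Bob give a decoy inequality in which the photon statistics do not appear. From it we derive a finite key length for an arbitrary phase-randomised emitter, and show that two switch settings nearly reach the rate of a fully characterised source with infinitely many decoys. Finally, we prove that the switch alone cannot do this.

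\section{Setup Configuration}

Each pulse passes through a linear polariser, a two-port optical switch and Alice's polarisation encoder. In the \emph{signal} setting the switch transmits all the light. In the \emph{decoy} setting it transmits a fraction $s\in(0,1)$ and reflects the rest to a threshold detector, the \emph{monitor}. Loss common to both settings is counted as part of the emitter. We call the two BB84 bases $Z$ and $X$, and make four assumptions.

(i) Each pulse is phase randomised, so its photon number may be treated as measured. Non-resonant pumping is normally taken to ensure this, and a random phase modulator can enforce it. The emitter is otherwise arbitrary. Its pulses may have any photon numbers, be correlated, be entangled with Eve, or be chosen by her adaptively.

(ii) The switch is a beam splitter that acts equally on all modes of a pulse. Its decoy transmittance in round $i$ may be any $s_i\le s$ fixed before the run.

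(iii) The monitor is insensitive to optical phase. Whenever at least one photon is reflected it clicks with probability at least $\kappa>0$, whatever the state of the light and whatever its own history. Its dark counts may be arbitrary. Its record stays private until Bob has finished measuring.

(iv) The usual BB84 conditions hold. The encoder is ideal and Alice's choices leak in no other way. Bob's detectors have no memory, his detection probability is basis independent, and he assigns a random bit to double clicks. The random numbers are perfect and the public channel is authenticated.

\section{Procedure and Results}

We begin with the idea behind the scheme. Let $Q_{\rm sig}$ and $Q_{\rm dec}$ be Bob's detection probabilities in the two settings. Write $Q_{\rm sig}=\sum_nQ_n$, where $Q_n$ is the contribution of pulses emitted with $n$ photons. Let $C$ be the probability that both Bob and the monitor click in a decoy round.

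An $n$-photon pulse passes the decoy setting whole with probability at most $s^n$. It is then identical to a signal pulse, even for an Eve who prepared it. If it does not pass whole, the monitor clicks with probability at least $\kappa$. Hence $Q_{\rm dec}-C/\kappa\le\sum_ns^nQ_n$. Using $s^n\le s^2$ for $n\ge2$ gives
\begin{equation}
\Lambda\equiv\frac{Q_{\rm dec}-C/\kappa-s^2Q_{\rm sig}}{s(1-s)}\le Q_1+\frac{1+s}{s}Q_0 .
\label{eq:basic}
\end{equation}
No property of the photon-number distribution enters. The excess weight on $Q_0$ will be offset by the errors that empty pulses cause, as in one-decoy protocols for lasers~\cite{rusca}.

The full protocol uses $N$ pulses. For each, Alice selects the decoy setting with probability $r/(1+r)$, where $r>0$, and encodes a random bit. The users choose their bases independently, so that both choose $Z$ with probability $P_Z$ and both choose $X$ with probability $P_X$. After the transmission, they announce the detected rounds, together with their bases, settings and monitor results.

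The detected $XX$ rounds are disclosed, and $N_{\rm err}$ is the number of errors among them. The detected $ZZ$ rounds form the raw key. They comprise $N_{\rm sig}$ signal rounds, $N_{\rm dec}$ decoy rounds without a monitor click, and $N_{\rm mon}$ decoy rounds with one. Alice sends a syndrome of $\lambda$ bits, where $\lambda$ may depend on the announcements, and a two-universal hash of $v=\lceil\log(1/\varepsilon_{\rm cor})\rceil$ bits. (Logarithms are to base 2.) If Bob's corrected string has the same hash, both users compress their strings to $\ell$ bits with a random Toeplitz matrix. Otherwise they abort.

To specify $\ell$, fix $q\in(0,\frac12)$ and $\theta\in(0,\frac12]$ before the run. A good choice of $q$ is the expected QBER. Put $a=\log[2(1-q)]$, $b=\log[(1-q)/q]$ and
\begin{equation}
\begin{gathered}
z_{\rm dec}=\frac{1+rs}{rs(1-s)},\qquad z_{\rm sig}=-rs^2z_{\rm dec},\\
z_{\rm mon}=-(1/\kappa-1)z_{\rm dec}.
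\end{gathered}
\label{eq:z}
\end{equation}
The counts receive the weights
\begin{equation}
\begin{aligned}
f_j&=\theta^{-1}\log[1+(2^{\theta a}-1)z_j],\\
f_{\rm err}&=\theta^{-1}\log[1-(2^{\theta b}-1)P_Z/P_X],
\end{aligned}
\label{eq:f}
\end{equation}
for $j\in\{{\rm sig},{\rm dec},{\rm mon}\}$. We take $\theta$ small enough that all four arguments are positive, and require
\begin{equation}
az_0\le1+\frac b2,\qquad z_0=\frac{(1+rs)(1+s)}{s(1+r)}.
\label{eq:cond}
\end{equation}

\textbf{Result 1 (security).} \emph{Let $F=\sum_jf_jN_j+f_{\rm err}N_{\rm err}$. Under assumptions (i)--(iv), the protocol with
\begin{equation}
\ell=\max\Big\{0,\Big\lfloor F-\lambda-v-\frac1\theta\log\frac1{\varepsilon_{\rm sec}}\Big\rfloor\Big\}
\label{eq:key}
\end{equation}
is $\varepsilon$-secure against general attacks, where $\varepsilon=\varepsilon_{\rm cor}+\varepsilon_{\rm sec}$.}

The proof is in Appendix~\ref{app:sec}. We next ask how much key is produced when nobody attacks. Suppose that the emitter happens to have mean photon number $\mu$ and $g^{(2)}(0)=g$. Let Bob detect a $k$-photon pulse with probability $1-(1-Y_0)(1-\eta)^k$, where $Y_0$ is his dark count probability, and let single-photon pulses have QBER $e_1\in(0,\frac12)$. Let $s_i=s$, and let the monitor register each photon with probability $\kappa$, with negligible dark counts. We assume that reconciliation succeeds at a cost of $\lambda_0$ bits per pulse, and write $h$ for the binary entropy.

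\textbf{Result 2 (rate).} \emph{Choose $q=e_1$ and $s=a/(1-a+b/2)$. In the limits $N\to\infty$, $\theta\to0$, and then $r\to0$ and $P_Z\to1$, the expected key length per pulse satisfies
\begin{equation}
\begin{split}
R\ge{}&Q_0+Q_1[1-h(e_1)]-\lambda_0\\
&-(1+b)g\mu^2(\eta+Y_0)
\end{split}
\label{eq:rate}
\end{equation}
for every $\eta$ and every $\kappa>0$.}

The first line is the standard rate for a perfectly characterised source with infinitely many decoy settings, including the vacuum contribution~\cite{lmc,lo}. The subtraction $P_{\rm m}\approx g\mu^2/2$ of the non-decoy analyses has become a term that shrinks with the loss. Appendix~\ref{app:rate} gives the proof. It also shows that for $Y_0=0$ and a sufficiently low QBER, $O(1/\eta)$ pulses suffice to produce a key.

To see why the monitor is needed, consider any \emph{attenuation-only} protocol. Here Alice attenuates each pulse by a factor of her choice, discards the removed light, sends a BB84 state, and later discloses her bases. Any public processing may follow, including two-way processing. All loss is assigned to the channel.

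\textbf{Result 3 (limit without a monitor).} \emph{Let $\mu\le1$, $g\mu\le\frac12$ and $0<\eta\le g\mu/4$. Suppose an attenuation-only protocol is $\varepsilon$-secure for all emitters with mean photon number $\mu$ and $g^{(2)}(0)\le g$. Run it at transmittance $\eta$ with independent pulses of at most two photons, with mean $\mu$ and $g^{(2)}(0)=g$.}

\emph{(a) If security must hold when Eve has side information about each pulse, the asymptotic key rate is at most $2\eta^2/g$.}

\emph{(b) Even if security is required only for independent, identically distributed pulses without side information, a non-empty key is produced with probability at most $2\varepsilon+2N\eta^2/g$.}

This is proved in Appendix~\ref{app:conv}. The monitor thus changes the rate from order $\eta^2$ to order $\eta$, and the number of pulses needed from order at least $\eta^{-2}$ to order $\eta^{-1}$.

\begin{table*}[t]
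\begin{tabular}{l|c|c|c}
\textbf{Total loss} & \textbf{30 dB} & \textbf{40 dB} & \textbf{50 dB}\\
\hline\hline
Non-decoy formula with optimal attenuation (upper bound) & $1.11\times10^{-6}$ & $1.11\times10^{-8}$ & $1.11\times10^{-10}$\\
Any attenuation-only protocol, Result 3(a) (upper bound) & -- & $2.50\times10^{-7}$ & $2.50\times10^{-9}$\\
\hline
This work, uncharacterised emitter (lower bound) & $4.07\times10^{-6}$ & $4.07\times10^{-7}$ & $4.07\times10^{-8}$\\
Standard BB84 with a trusted source with $g=0$ & $4.14\times10^{-6}$ & $4.14\times10^{-7}$ & $4.14\times10^{-8}$
\end{tabular}
\caption{Asymptotic secret bits per pulse for $\mu=0.012$, $g=0.08$ and a QBER of 6\%, with reconciliation at the Shannon limit and negligible dark counts. The entries are values of closed-form expressions.}
\label{tab}
\end{table*}

Table~\ref{tab} compares these rates for the emitter of Ref.~\cite{source}. The non-decoy formula that underlies Refs.~\cite{source,morrison,pousa,tapsin,corrigan} gives at most $1.11\eta^2$, even with optimal attenuation. Equation~\eqref{eq:rate} gives at least $4.07\times10^{-3}\eta$. This is more than 36 times higher at 40~dB, and exceeds 98\% of the rate of a perfectly pure source at every loss.

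For a finite-key illustration, we take the number of pulses of run 2 in Ref.~\cite{source}, with its unbiased bases, 6\% QBER and rate-$\frac12$ code. We neglect the insertion loss of the switch and choose $r=\frac14$, $s=0.4$, $\kappa=\frac12$, $q=\frac1{17}$ and $\theta=0.002$. Then $b=4$ and $az_0<2.82$, so Eq.~\eqref{eq:cond} holds. The decoys reduce the raw key and the test sample from $10^6$ to 880,000 bits each. We therefore assume the counts
\begin{align*}
N_{\rm sig}&=800{,}000, & N_{\rm dec}&=79{,}800,\\
N_{\rm mon}&=200, & N_{\rm err}&=52{,}800.
\end{align*}
The value of $N_{\rm mon}$ is conservative, since $80{,}000\,\kappa(1-s)g\mu\approx23$ coincidences are expected. Rounded down, the weights are
\begin{align*}
f_{\rm sig}&=-0.670, & f_{\rm dec}&=16.549,\\
f_{\rm mon}&=-16.94, & f_{\rm err}&=-4.023,
\end{align*}
so $F>568{,}800$. With $\lambda=440{,}000$ and $\varepsilon_{\rm cor}=\varepsilon_{\rm sec}=5\times10^{-11}$, Eq.~\eqref{eq:key} gives $\ell>111{,}000$ bits, compared with the 68,516 bits of that run. The same counts give the same key at any loss, whereas the factor $A=0.985$ of Ref.~\cite{source} falls to zero after about 18~dB of extra loss.

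This last comparison needs a qualification. At short range the extra key comes from sharper statistics. A modern analysis that trusts the emitter would give more key there, because it spends nothing on decoys. Our gain over such analyses lies in removing that trust, and in the rate at high loss.

\section{Discussion and Outlook}

We have shown that finite-key BB84 with a solid-state emitter needs no knowledge of its photon statistics. Blinking, drift and a wrong value of $g^{(2)}(0)$ can shorten the key but cannot make it insecure. The characterisation of the emitter is replaced by two one-sided calibrations, an upper bound on a transmittance and a lower bound on a detector efficiency. An inefficient monitor increases the statistical fluctuations but does not affect Eq.~\eqref{eq:rate}.

We have not built the transmitter, and we claim no measured rate. The security remains device dependent. In particular, the switch must be uniform across the filtered emission band and must not remember earlier settings, which may require narrower filtering of hBN emission. The high-loss entries of Table~\ref{tab} also require detectors with $Y_0\ll\mu\eta$. Extending the proof to imperfect switches, and to the mismatched detectors treated in Ref.~\cite{corrigan}, is a natural next step towards a room-temperature demonstration.

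\onecolumngrid
\appendix

\section{Security Analysis}
\label{app:sec}

A protocol is $\varepsilon_{\rm cor}$-correct if the probability of accepting unequal keys is at most $\varepsilon_{\rm cor}$. It is $\varepsilon_{\rm sec}$-secret if the joint state of Alice's key and Eve is within trace distance $\varepsilon_{\rm sec}$ of the state in which the key is replaced by a fresh uniform string of the same length. Correctness follows from $2^{-v}\le\varepsilon_{\rm cor}$.

For secrecy we follow the uncertainty-relation method~\cite{tlgr}, with the decoy settings chosen after the fact as in Ref.~\cite{lim}. Scoring each round by a multiplicative factor is in the spirit of quantum probability estimation~\cite{zfk}. Set $\alpha=1/(1-\theta)\in(1,2]$ and $\beta=1/(1+\theta)$, so that $1/\alpha+1/\beta=2$. We use the optimised sandwiched R\'enyi conditional entropies, for which
\begin{equation}
2^{-\theta H_\alpha(K|E)}=\inf_{\sigma_E}\big\|\sigma_E^{-\theta/2}\rho_{KE}\,\sigma_E^{-\theta/2}\big\|_\alpha ,
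\label{eq:renyi}
\end{equation}
and three published facts. They are stated in finite dimension. Our bound does not depend on the dimension, so it extends by truncation.

(F1) Hash a classical string $K$ to $\ell$ bits with a public random function for which distinct inputs collide with probability $2^{-\ell}$, such as a Toeplitz matrix. The output is within trace distance $2^{\theta[\ell-H_\alpha(K|E)]}$ of a uniform string independent of $E$ and of the function~\cite{dupuis}.

(F2) For any state of $L$ qubits and systems $B$ and $E$, let $K$ and $K'$ be the results of measuring all the qubits in $Z$ or in $X$, respectively. Then $H_\alpha(K|E)+H_\beta(K'|B)\ge L$~\cite{ml}.

(F3) These entropies are additive for independent systems and obey data processing. For classical $K$, discarding part of $K$ cannot increase $H_\alpha(K|E)$, and adding $L$ classical bits to $E$ lowers it by at most $L$~\cite{book}.

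\medskip
\textbf{Step 1: Postponing the settings.} Let $n_i$ photons be emitted in round $i$ and $k_i$ be transmitted. By (i) and (iii), we may take $n_i$ and $n_i-k_i$ to be measured. By (ii), a switch of transmittance $t$ acts on an $n$-photon pulse as
\[
\sum_{k=0}^n t^{k/2}(1-t)^{(n-k)/2}B_{nk},
\]
where $B_{nk}$ transmits $k$ photons, reflects $n-k$, and does not depend on $t$. (Here $0^0=1$.) The reflected light meets only the monitor, whose record is private, so we may postpone all monitor measurements until just before the announcements.

Fix all the pairs $(n_i,k_i)$, and let $t_i\in\{1,s_i\}$ be the transmittance in round $i$. The unnormalised state of all other systems, including Eve and the reflected light, depends on the settings only through the scalar $\prod_it_i^{k_i}(1-t_i)^{n_i-k_i}$. This also holds for adaptive attacks, because every other operation is linear and independent of the settings. Given the photon numbers, the settings are therefore independent of each other and of all these systems, with
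\begin{equation}
\Pr[\text{round $i$ is a decoy}]=
\begin{cases}
rs_i^{n_i}/(1+rs_i^{n_i}), & k_i=n_i,\\
1, & k_i<n_i.
\end{cases}
\label{eq:post}
\end{equation}

Call a detected round \emph{empty} if $n_i=0$, \emph{single} if $n_i=k_i=1$, and \emph{tagged} otherwise. Give it the score $z^{(i)}=z_{\rm sig}$, $z_{\rm dec}$ or $z_{\rm mon}$ according to its setting and monitor result. Condition on the photon numbers, on any measurement results of the users or Eve obtained before the announcements, and on earlier settings and monitor results.

If $k_i<n_i$, the reflected light contains a photon. By (iii), the mean score is at most $(1-\kappa)z_{\rm dec}+\kappa z_{\rm mon}=0$. If $k_i=n_i=n$, then $z_{\rm mon}\le z_{\rm dec}$, $z_{\rm sig}\le z_{\rm dec}$ and $s_i\le s$ show that the mean score is at most
\[
\frac{z_{\rm sig}+rs^nz_{\rm dec}}{1+rs^n}=rz_{\rm dec}\frac{s^n-s^2}{1+rs^n}.
\]
Under this conditioning, Eqs.~\eqref{eq:z} and \eqref{eq:cond} thus give
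\begin{equation}
\EE\,z^{(i)}\le z_0\ \text{(empty)},\qquad \EE\,z^{(i)}\le1\ \text{(single)},\qquad \EE\,z^{(i)}\le0\ \text{(tagged)}.
\label{eq:means}
\end{equation}

\textbf{Step 2: Entropy of the raw key.} Whenever $n_i=k_i=1$, Alice may equivalently entangle the photon's polarisation maximally with a qubit, and measure that qubit later. By (iv), Bob's measurement is a basis-independent filter, which decides detection, followed by a two-outcome measurement that may also be postponed.

Let $\Omega$ consist of all photon numbers and all announcements made before reconciliation. It determines $F$, $\lambda$ and $\ell$. Giving $\Omega$ to Eve cannot decrease the trace distance, so we do this and condition on its value.

Suppose the raw key $K_{\rm A}$ contains $L_0$ empty and $L_1$ single rounds. The $L_0$ empty bits are uniform and independent of everything else. Let $\phi\in\{0,1\}^{L_1}$ be the error pattern that would arise if both users measured the single key rounds in $X$. Given Bob's $X$ results, Alice's $X$ results are equivalent to $\phi$. Discarding the tagged bits and applying (F2) and (F3), we obtain
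\[
H_\alpha(K_{\rm A}|E)\ge L_0+L_1-H_\beta(\phi).
\]
Let $p$ be the distribution of $\phi$ given $\Omega$, and let $\pi(\phi)=\prod_iq^{\phi_i}(1-q)^{1-\phi_i}$. H\"older's inequality and $\sum_\phi\pi(\phi)=1$ give
\[
2^{\theta H_\beta(\phi)}=\Big[\sum_\phi p(\phi)^{1/(1+\theta)}\Big]^{1+\theta}\le\sum_\phi p(\phi)\pi(\phi)^{-\theta}.
\]
Since $L_1+\log\pi(\phi)=\sum_i(a-b\phi_i)$, it follows that
\begin{equation}
2^{-\theta H_\alpha(K_{\rm A}|E)}\le\EE\big[2^{-\theta W}\,\big|\,\Omega\big],\qquad
W=L_0+\sum_{\text{single key rounds}}(a-b\phi_i).
\label{eq:W}
\end{equation}

\textbf{Step 3: Privacy amplification.} The seed of the verification hash is independent of $K_{\rm A}E$. The syndrome and hash value lower the entropy by at most $\lambda+v$, by (F3). Suppose verification passes with probability $p_{\rm ok}$ given $\Omega$. The right side of Eq.~\eqref{eq:renyi} is homogeneous and monotone in $\rho_{KE}$, so conditioning on passing multiplies it by at most $1/p_{\rm ok}$. This cancels the weight $p_{\rm ok}$ of that event.

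For $\ell>0$, (F1) and Eqs.~\eqref{eq:key} and \eqref{eq:W} therefore bound the trace distance given $\Omega$ by
\[
2^{\theta[\ell+\lambda+v-H_\alpha(K_{\rm A}|E)]}\le\varepsilon_{\rm sec}\,\EE\big[2^{\theta(F-W)}\,\big|\,\Omega\big].
\]
For $\ell=0$ the distance is zero. It remains to prove $\EE\,2^{\theta(F-W)}\le1$.

\medskip
\textbf{Step 4: Averaging over the rounds.} The distribution of $(\Omega,\phi)$ is unchanged if Bob measures every detected round in $X$ and Alice measures all her qubits in $X$, whatever bases they announce. Only unused outcomes are affected. In this experiment the basis labels of empty and single rounds, and Alice's bits in empty rounds, influence no quantum system and may be drawn last. We make no such claim for tagged rounds, whose detection may depend on Alice's basis.

Fix the photon numbers, the set of detected rounds, all of Bob's outcomes, Alice's outcomes in single rounds, and the bits and bases of tagged rounds. Every single round now has a fixed error indicator $\phi_i$. Reveal the remaining variables in the order of the rounds, and write $2^{\theta(F-W)}=\prod_iM_i$, where $M_i>0$ is the contribution of detected round $i$. Rounds with mismatched bases have $M_i=1$. Put $u=2^{\theta a}-1>0$ and $w=2^{\theta b}-1>0$, so that $P_X(2^{\theta f_{\rm err}}-1)=-P_Zw$. We use Eq.~\eqref{eq:means} to bound the mean of $M_i$ given the earlier rounds.

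\begin{itemize}
\item \emph{Tagged round.} A key round has $M_i=1+uz^{(i)}$, whose mean is at most 1. A test round has $M_i\le1$, because $f_{\rm err}<0$.

\item \emph{Single round.} Averaging over the bases and the setting gives
\[
\EE M_i-1\le P_Z\big[(1+u)2^{-\theta(a-b\phi_i)}-1\big]+P_X\big[2^{\theta f_{\rm err}\phi_i}-1\big]=P_Zw\phi_i-P_Zw\phi_i=0.
\]

\item \emph{Empty round.} A test gives an error with probability $\frac12$, so
\[
\EE M_i-1\le P_Z\big[(1+uz_0)2^{-\theta}-1-w/2\big].
\]
Now $z_0=1+(1+rs^2)/[s(1+r)]>1$. Bernoulli's inequality and Eq.~\eqref{eq:cond} give
\[
1+uz_0\le2^{\theta az_0}\le2^\theta\sqrt{1+w}\le2^\theta(1+w/2),
\]
and hence $\EE M_i\le1$.
\end{itemize}
Every conditional mean is at most 1, so $\EE\prod_iM_i\le1$. This proves Result 1.

\section{Key Rate}
\label{app:rate}

The choice $s=a/(1-a+b/2)$ is positive, and $s<1$ is equivalent to $4q(1-q)^3<1$, which always holds. It gives $a(1+1/s)=1+b/2$. Since $z_0\le1+1/s$, Eq.~\eqref{eq:cond} holds for every $r$.

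Let $T$ and $T_{\rm dec}$ be the probabilities of an erroneous detection for a signal and a decoy pulse when both bases are $X$. As $\theta\to0$, we have $f_j\to az_j$ and $f_{\rm err}\to-bP_Z/P_X$. Substituting Eq.~\eqref{eq:z},
\begin{equation}
\frac{\EE F}{N}\longrightarrow\frac{P_Z}{1+r}\big[a(1+rs)\Lambda-b(T+rT_{\rm dec})\big].
\label{eq:limit}
\end{equation}
The remaining limits give $R\ge a\Lambda-bT-\lambda_0$.

Let $p_n$ be the photon-number distribution and $\gamma=g\mu^2=\sum_nn(n-1)p_n$. At switch transmittance $t$, Bob's detection probability is $1-(1-Y_0)\sum_np_n(1-\eta t)^n$. This is concave in $t$, so $Q_{\rm dec}\ge sQ_{\rm sig}+(1-s)Y_0$. A coincidence needs one photon at the monitor, and either a dark count or a different photon at Bob. A union bound gives $C\le\kappa(1-s)(\mu Y_0+s\gamma\eta)$. Therefore
\[
\Lambda\ge Q_{\rm sig}+\frac{(1-\mu)Y_0}{s}-\gamma\eta
\ge Q_1+\Big(1+\frac1s\Big)Q_0-\gamma\Big(\eta+\frac{Y_0}{2s}\Big),
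\]
where we used $Q_{\rm sig}\ge Q_0+Q_1$, $Q_0=p_0Y_0$ and $p_0\le1-\mu+\gamma/2$. Counting every multiphoton detection as an error,
\[
T\le\tfrac12Q_0+e_1Q_1+\sum_{n\ge2}p_n(n\eta+Y_0)\le\tfrac12Q_0+e_1Q_1+\gamma(\eta+Y_0/2).
\]
In $a\Lambda-bT$, the coefficient of $Q_1$ is $a-be_1=1-h(e_1)$, and that of $Q_0$ is $a(1+1/s)-b/2=1$. The terms subtracted sum to
\[
\gamma\big[(a+b)\eta+\tfrac12(1-a+\tfrac32b)Y_0\big]\le(1+b)\gamma(\eta+Y_0).
\]
This proves Result 2.

Now take $Y_0=0$, and let reconciliation cost a fixed $\lambda'$ bits per raw bit. Since $Q_1\ge\mu\eta(1-g\mu)$ and $Q_{\rm sig}\le\mu\eta$,
\begin{equation}
R\ge\mu\eta\,[1-h(e_1)-\lambda'-(2+b)g\mu].
\label{eq:simple}
\end{equation}
Suppose the bracket is positive. Every expected count is at most $N\mu\eta$, and the weights do not depend on $\eta$. We may therefore stop the limits at fixed $r$, $P_Z$ and $\theta$, independent of $\eta$, and lose only an arbitrarily small multiple of $N\mu\eta$. Equation~\eqref{eq:key} then gives $\EE\ell\ge cN\mu\eta-c'$, with $c,c'>0$ independent of $\eta$ and $N$. Thus $O(1/\eta)$ pulses suffice.

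For Table~\ref{tab}, put $\lambda'=h_0=h(0.06)\approx0.32744$. Then $b<3.97$, and Eq.~\eqref{eq:simple} gives $R\ge0.3393\mu\eta$. A trusted pure source gives $(1-2h_0)\mu\eta\approx0.3451\mu\eta$. The non-decoy formula with attenuation $t$ has $P_{\rm m}=g\mu^2t^2/2$ and $p_{\rm det}\le\mu\eta t$. It yields no key unless $0.06/A<\frac12$, in which case
\[
p_{\rm det}\{A[1-h(0.06/A)]-h_0\}\le(1-2h_0)\mu\eta t-\tfrac12(1-h_0)g\mu^2t^2\le\frac{(1-2h_0)^2\eta^2}{2g(1-h_0)}<1.11\eta^2 .
\]

\section{Limits Without a Monitor}
\label{app:conv}

We construct an emitter and an attack that imitate the honest system at every attenuation $t\in[0,1]$ at once. Put $\gamma=g\mu^2$ and $\nu=\mu\eta-\gamma\eta^2$. The honest emitter has $p_1=\mu-\gamma$ and $p_2=\gamma/2$. Because losses commute, Bob receives the light obtained by attenuating, with transmittance $t$, a pulse that has one photon with probability $\nu$ and two with probability $\gamma\eta^2/2$.

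\medskip
\textbf{Step 1: The emitter.} Let $m=\lfloor\gamma(1-\eta^2)/(3\nu)\rfloor$. The condition $\eta\le g\mu/4\le\frac18$ gives $m\ge1$. The emitter independently produces pulses of three types:
\begin{itemize}
\item type I, with $n$ photons, with probability $2\nu/[n(n-1)]$ for each $n=2,\dots,m+1$;
\item type II, with $m+1$ photons, with probability $\nu/(m+1)$;
\item type III, with two photons, with probability $\gamma\eta^2/2$.
\end{itemize}
Their second factorial moment is $3m\nu+\gamma\eta^2\le\gamma$. Each has at least two photons, so together they contribute at most $\gamma\le\mu$ to the mean. We add one-photon pulses to bring the mean to $\mu$. The total probability used is at most $\mu\le1$, and the other pulses are empty. This emitter has mean $\mu$ and $g^{(2)}(0)\le g$.

\medskip
\textbf{Step 2: The attack.} Eve knows the type, measures the number $k$ of photons leaving Alice, and uses a lossless line. For type I with $k=2$, she forwards one photon and stores the other. For type II with $k=1$, she forwards the photon. For type III, she forwards everything. She blocks all other pulses. Types I and II deliver a photon with total probability
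\[
\nu t^2\sum_{n=2}^{m+1}(1-t)^{n-2}+\nu t(1-t)^m=\nu t .
\]
The users' data therefore have exactly the honest distribution, however Alice chooses her attenuations.

For $m\ge1$ we have $t(1-t)^m\le1/[2(m+1)]$. The probability that a round delivers light of type II or III is thus at most
\begin{equation}
\frac{\nu}{2(m+1)}+\frac{\gamma\eta^2}{2}\le\frac{3\eta^2}{2g(1-\eta^2)}+\frac{\eta^2}{8g}\le\frac{2\eta^2}{g}.
\label{eq:delta}
\end{equation}

\textbf{Step 3: The rate.} Once the bases are disclosed, Eve measures her stored photons and learns the exact state that Bob received in every type I round. Given her classical record, Bob's data depend on Alice's only through one bit for each delivered pulse of type II or III. By Eq.~\eqref{eq:delta}, their mutual information conditioned on that record is at most $2N\eta^2/g$. This conditional mutual information bounds the key obtainable by any public discussion, up to terms whose contribution per pulse vanishes as $N\to\infty$ and $\varepsilon\to0$~\cite{maurer}. Result 3(a) follows.

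\medskip
\textbf{Step 4: The block length.} Remove types II and III, and adjust the one-photon probability to keep the mean at $\mu$. Eve now needs no side information, since she forwards a photon exactly when $k=2$. The two attacks can be coupled so that the users' data agree unless a pulse of type II or III is delivered. The new data are therefore within total variation distance $2N\eta^2/g$ of the honest data.

Under the new attack, the users' data are independent given Eve's record, and they remain so given any public transcript. Eve can therefore sample a copy of Bob's data that agrees with Alice's key as often as Bob does. If a non-empty key is produced with probability $p$, correctness implies that Eve produces that key with probability at least $p-\varepsilon_{\rm cor}$. Secrecy limits the same probability to $p/2+\varepsilon_{\rm sec}$. Hence $p\le2\varepsilon$ under the attack, and the honest probability is at most $2\varepsilon+2N\eta^2/g$. This proves Result 3(b).

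\twocolumngrid

\begin{thebibliography}{99}
\bibitem{bb84} C. H. Bennett and G. Brassard, Theor. Comput. Sci. \textbf{560}, 7 (2014), first published 1984.
\bibitem{source} A. Al-Juboori \emph{et al.}, Quantum key distribution using a quantum emitter in hexagonal boron nitride, Adv. Quantum Technol. \textbf{6}, 2300038 (2023), arXiv:2302.06212.
\bibitem{blms} G. Brassard, N. L\"utkenhaus, T. Mor, and B. C. Sanders, Phys. Rev. Lett. \textbf{85}, 1330 (2000).
\bibitem{gllp} D. Gottesman, H.-K. Lo, N. L\"utkenhaus, and J. Preskill, Quantum Inf. Comput. \textbf{4}, 325 (2004).
\bibitem{morrison} C. L. Morrison \emph{et al.}, Nat. Commun. \textbf{14}, 3573 (2023).
\bibitem{pousa} R. G. Pousa, D. K. L. Oi, and J. Jeffers, arXiv:2405.19963.
\bibitem{tapsin} \"O. S. Tap\c{s}{\i}n \emph{et al.}, Secure quantum key distribution using a room-temperature quantum emitter, arXiv:2501.13902.
\bibitem{corrigan} A. Corrigan \emph{et al.}, Experimental quantum cryptography with single photons and imperfect devices, arXiv:2607.19204.
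\bibitem{waks} E. Waks, C. Santori, and Y. Yamamoto, Phys. Rev. A \textbf{66}, 042315 (2002).
\bibitem{hwang} W.-Y. Hwang, Phys. Rev. Lett. \textbf{91}, 057901 (2003).
\bibitem{lmc} H.-K. Lo, X. Ma, and K. Chen, Phys. Rev. Lett. \textbf{94}, 230504 (2005).
\bibitem{wang} X.-B. Wang, Phys. Rev. Lett. \textbf{94}, 230503 (2005).
\bibitem{adachi} Y. Adachi, T. Yamamoto, M. Koashi, and N. Imoto, Boosting up quantum key distribution by learning statistics of practical single photon sources, New J. Phys. \textbf{11}, 113033 (2009).
\bibitem{bloom} Y. Bloom \emph{et al.}, Decoy-state and purification protocols for superior quantum key distribution with imperfect quantum-dot-based single-photon sources: Theory and experiment, PRX Quantum (2025).
\bibitem{zql} Y. Zhao, B. Qi, and H.-K. Lo, Quantum key distribution with an unknown and untrusted source, Phys. Rev. A \textbf{77}, 052327 (2008).
\bibitem{rusca} D. Rusca, A. Boaron, F. Gr\"unenfelder, A. Martin, and H. Zbinden, Appl. Phys. Lett. \textbf{112}, 171104 (2018).
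\bibitem{lo} H.-K. Lo, Quantum Inf. Comput. \textbf{5}, 413 (2005).
\bibitem{tlgr} M. Tomamichel, C. C. W. Lim, N. Gisin, and R. Renner, Nat. Commun. \textbf{3}, 634 (2012).
\bibitem{lim} C. C. W. Lim, M. Curty, N. Walenta, F. Xu, and H. Zbinden, Phys. Rev. A \textbf{89}, 022307 (2014).
\bibitem{zfk} Y. Zhang, H. Fu, and E. Knill, Phys. Rev. Research \textbf{2}, 013016 (2020).
\bibitem{dupuis} F. Dupuis, Privacy amplification and decoupling without smoothing, IEEE Trans. Inf. Theory \textbf{69}, 7784 (2023).
\bibitem{ml} M. M\"uller-Lennert, F. Dupuis, O. Szehr, S. Fehr, and M. Tomamichel, J. Math. Phys. \textbf{54}, 122203 (2013).
\bibitem{book} M. Tomamichel, \emph{Quantum Information Processing with Finite Resources} (Springer, 2016), Chap.~5.
\bibitem{maurer} U. M. Maurer, IEEE Trans. Inf. Theory \textbf{39}, 733 (1993).
\end{thebibliography}

\end{document}
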